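\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathcal{Z}}
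\newcommand{\Zt}{\widetilde{\mathcal{Z}}}
\newcommand{\Zbar}{\overline{\mathcal{Z}}}
\newcommand{\Tbar}{\overline{T}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\treg}{\mathfrak{t}^{\mathrm{r}}}
\newcommand{\Gr}{\mathbf{Gr}}

\title{Poisson compactifications of the universal centralizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Z$ be the universal centralizer of a complex reductive group $G$. We show that closing up the fibers of $\Z$ in any normal equivariant compactification $X$ of $G$ produces a flat, normal, Cohen--Macaulay Poisson variety $\Z_X$ with open leaf $\Z$, which is smooth and log-symplectic exactly when $X$ is smooth. We then prove the converse: if $G$ has no direct factor $Sp_{2n}$, every normal Poisson fiberwise compactification with open leaf $\Z$ is one of the $\Z_X$. For adjoint groups, this characterizes B\u{a}libanu's compactification as the unique minimal one which is smooth with normal crossing boundary. For groups with a symplectic factor the converse still holds in codimension one, and we show that it fails globally unless $G=SL_2$.
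\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Let $G$ be a connected complex reductive group and let $\Sl$ be the Kostant slice in its Lie algebra. The centralizers of the points of $\Sl$ assemble into the \emph{universal centralizer}
\[\Z=\{(g,x)\in G\times\Sl\mid g\in G^x\}.\]
This is an affine symplectic manifold whose general fiber over $\Sl$ is a maximal torus. By \cite{bfm}, it is also a Coulomb branch for the Langlands dual group.

For $G$ semisimple of adjoint type, B\u{a}libanu \cite{bal} closed up the fibers of $\Z$ in the wonderful compactification of De Concini and Procesi \cite{dcp}. She proved that the resulting variety $\Zbar$ is smooth and log-symplectic, with simple normal crossing boundary. Crooks and R\"oser \cite{cr} placed $\Zbar$ in a general theory of Poisson slices, and Jin \cite[Remark 2.4]{jin} reassembled it from the universal centralizers of Levi subgroups. These results concern one compactification of $\Z$, and they assume that $G$ is adjoint.

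We ask instead for all of them, and for every $G$. A \emph{Poisson compactification} of $\Z$ is a normal variety, proper over $\Sl$, with a Poisson structure whose open symplectic leaf is $\Z$. No group action or projectivity is assumed. A smooth Poisson compactification is \emph{log-symplectic} if its degeneracy divisor is reduced; in \cite{bal} this divisor is also required to have simple normal crossings. Our first result is Theorem \ref{construction}.

\begin{theorem*}
Let $X$ be any normal $G\times G$-equivariant compactification of $G$. Then
\[\Z_X=\{(a,x)\in X\times\Sl\mid a\in\overline{G^x}\}\]
is a Poisson compactification of $\Z$ with rational singularities, and it is flat over $\Sl$ with reduced Cohen--Macaulay fibers. It is smooth if and only if $X$ is smooth. In that case it is log-symplectic, and its boundary has normal crossings if and only if the boundary of $X$ does.
\end{theorem*}

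The main theorem of \cite{bal} is the case where $X$ is the wonderful compactification. Its proof uses the logarithmic cotangent bundle, which is not available when $X$ is singular or when its boundary does not have normal crossings. Our second result, which combines Theorem \ref{classification} and Proposition \ref{sharp}, is the converse.

\begin{theorem*}
Every Poisson compactification of $\Z$ is isomorphic in codimension one, and over the generic point of $\Sl$, to $\Z_X$ for a unique $X$. The assignment $X\mapsto\Z_X$ is a bijection
\[\left\{\begin{array}{c}\text{normal equivariant}\\ \text{compactifications of }G\end{array}\right\}\longrightarrow\left\{\begin{array}{c}\text{Poisson}\\ \text{compactifications of }\Z\end{array}\right\}\]
if and only if $G=SL_2$ or $G$ has no direct factor $Sp_{2n}$, $n\geq1$.
\end{theorem*}

The bijection therefore holds for all adjoint groups, for $GL_n$, and for every simple group other than $Sp_{2n}$ with $n\geq 2$. For adjoint $G$ it follows that a smooth Poisson compactification has normal crossing boundary exactly when it dominates $\Zbar$. For the remaining groups we characterize the image of $X\mapsto \Z_X$; for instance, a projective Poisson compactification lies in it if and only if translation by the center of $G$ extends to it. We construct compactifications outside the image, but we do not enumerate them.

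The proofs draw on several earlier ideas. The description of $\Z_X$ by a Rees algebra follows \cite[Section 6]{bal} and \cite[Remark 3.7]{bfn}, and we control this algebra using a theorem of Ginzburg \cite{gin}. Our local charts extend to reductive monoids the Levi charts of Teleman \cite{tel} and Jin \cite{jin}. The treatment of affine open sets in the classification is modeled on Sumihiro's theorem \cite{sum}. Toric partial compactifications are also used by Webster \cite{web}, to construct the affine Coulomb branches themselves.

\subsection*{Outline}
Section \ref{s1} studies valuations, divisors, and functions on $\Z$. Section \ref{s2} collects what we need about equivariant compactifications of $G$. The varieties $\Z_X$ are analyzed in Section \ref{s3}, and the classification is proved in Section \ref{s4}. Section \ref{s5} treats groups with a symplectic factor.

\section{The universal centralizer}\label{s1}
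Throughout, $G\neq1$ is a connected complex reductive group of rank $l$. We fix opposite Borel subgroups $B=TN$ and $B^-=TN^-$, and write $W$ for the Weyl group and $\Lambda$, $\Lambda^\vee$ for the character and cocharacter lattices of $T$. A nondegenerate invariant form identifies $\g$ with its dual.

Let $\{e,h,f\}$ be a principal $\mathfrak{sl}_2$-triple with $h\in\ft$ and $e\in\mathfrak n$. By \cite{kos63,kos78}, the slice $\Sl=f+\g^e$ consists of regular elements and maps isomorphically onto $\ft/W$, and the adjoint action gives an isomorphism
\begin{equation}\label{kostant}
N\times\Sl\longrightarrow f+\fb.
\end{equation}
If $\gamma$ is the cocharacter with derivative $h$, the $\C^*$-action $\tau\cdot x=\tau^2\Ad_{\gamma(\tau)}x$ contracts $\Sl$ to $f$. The projection $\pi:\Z\to\Sl$ is a smooth commutative group scheme of relative dimension $l$ \cite[Section 2.1]{ngo}. The canonical form on $T^*G=G\times\g$ restricts to a symplectic form $\omega$ on $\Z$, and we write $\Omega=\omega^l$.

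\begin{definition}
A \emph{relative compactification} of $\Z$ is a normal variety $Y$, proper over $\Sl$, which contains $\Z$ as a dense open $\Sl$-subvariety. It is a \emph{Poisson compactification} if the Poisson bracket extends to $\mathcal O_Y$ and is degenerate at every smooth point of $Y$ in the boundary $\partial Y=Y\setminus\Z$.
\end{definition}

The complement of a nonempty affine open subset of a variety has pure codimension one, so $\partial Y$ is a divisor. If $Y$ is Poisson, then $\Omega$ has a pole along each of its components.

\subsection{Toric valuations}
Let $\treg$ be the regular locus of $\ft$, and let $t\mapsto x_t$ be the $W$-cover from $\treg$ to the semisimple locus of $\Sl$. Conjugating $t$ to $f+t$ by $N^-$ and then applying \eqref{kostant} gives a morphism $t\mapsto g_t\in G$ with $\Ad_{g_t}t=x_t$. We obtain a $W$-equivariant isomorphism
\begin{equation}\label{cover}
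T\times\treg\longrightarrow\Z\times_\Sl\treg,\qquad (a,t)\longmapsto(g_tag_t^{-1},t).
\end{equation}
The tautological $1$-form $(x,g^{-1}dg)$ pulls back to $(t,a^{-1}da)$. Hence, up to sign,
\begin{equation}\label{omega}
\omega=\sum_i dt_i\wedge\frac{dz_i}{z_i},
\end{equation}
where $z_1,\dots,z_l$ is any basis of characters and $t_1,\dots,t_l$ are corresponding linear coordinates on $\ft$.

Through \eqref{cover}, each $\phi\in\C[\Z]$ is a Laurent polynomial $\sum_{\mu\in\Lambda}\phi_\mu z^\mu$ with coefficients in $\C(\ft)$. Its \emph{support} $\{\mu\mid\phi_\mu\neq0\}$ is $W$-stable. For $v\in\Lambda^\vee_\Q$, the formula
\[\nu_v\Big(\sum\phi_\mu z^\mu\Big)=\min\{\langle v,\mu\rangle\mid\phi_\mu\neq0\}\]
defines a valuation of $\C(T\times\ft)$. Its restriction to $\C(\Z)$ is trivial on $\C(\Sl)$ and depends only on the class of $v$ in $\V=\Lambda^\vee_\Q/W$. We call these restrictions \emph{toric valuations}.

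\begin{lemma}\label{toricpoisson}
Let $Y$ be a relative compactification such that $\ord_D$ is toric for every component $D$ of $\partial Y$. Then $Y$ is Poisson. At the generic point of each $D$, the form $\omega$ is logarithmic and $\Omega$ has a simple pole.
\end{lemma}
\begin{proof}
Let $\ord_D$ be proportional to $\nu_v$ with $v$ primitive, and choose the basis of characters so that $\langle v,z_1\rangle=1$ and $\langle v,z_i\rangle=0$ for $i>1$. The valuation ring of $\nu_v$ in $\C(T\times\ft)$ is the local ring of the divisor $z_1=0$ in $\A^1\times(\C^*)^{l-1}\times\treg$. It is also a localization of $\mathcal O_{Y,D}\otimes_{\C(\Sl)}\C(\ft)$, so it is \'etale over $\mathcal O_{Y,D}$. The assertions at the generic point of $D$ can now be read off from \eqref{omega}. The bracket of two local functions on $Y$ is thus regular in codimension one, and hence regular.
\end{proof}

\subsection{Divisors}
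Write $G=\prod_j Sp_{2n_j}\times G'$, where $G'$ has no direct factor $Sp_{2n}$ and $Sp_2=SL_2$. Let $\Gamma=\prod_j\{\pm1\}$ be the product of the centers of the symplectic factors, acting on $\Z$ by translation. Let
\[\delta(x)=\prod_j\det(x_j)\in\C[\Sl],\]
where $x_j$ is the component of $x$ in $\mathfrak{sp}_{2n_j}$. When there are no symplectic factors, $\Gamma$ is trivial and $\delta=1$.

\begin{lemma}\label{divisors}
Let $H$ be a divisor on $\Z$. A positive multiple of $H$ is linearly equivalent to a divisor supported on $\{\delta=0\}$. If $H$ is $\Gamma$-invariant, a positive multiple of $H$ is principal.
\end{lemma}
\begin{proof}
Since $T\times\treg$ is factorial, \eqref{cover} shows that $|W|H$ is linearly equivalent to a divisor lying over the discriminant. Let $\mathfrak D$ be the component of the discriminant which is the image of the hyperplane of a root $\alpha$. Because $\pi$ is smooth, the principal divisor $\pi^*\mathfrak D$ is reduced and all of its components dominate $\mathfrak D$. For general $x\in\mathfrak D$, the Jordan decomposition gives $G^x\cong\ker\alpha\times\mathbb G_a$. So $\pi^*\mathfrak D$ is irreducible unless $\alpha$ is divisible in $\Lambda$.

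Since $\langle\alpha^\vee,\alpha\rangle=2$, divisibility means that $\alpha/2\in\Lambda$. Then $\alpha$ pairs evenly with all coroots, so it is a long root in a component of type $C_n$, $n\geq1$. The $W$-orbit of $\alpha/2$ spans the weight lattice of this component, which is therefore a direct summand of $\Lambda$. Thus $\alpha$ is a long root of a symplectic direct factor, and $\mathfrak D\subset\{\delta=0\}$. This proves the first claim.

For such $\alpha$, the group $\Gamma$ meets both components of $\ker\alpha$, so it acts transitively on the components of $\pi^*\mathfrak D$. Every $\Gamma$-invariant divisor supported on $\{\delta=0\}$ is therefore principal. Summing the first claim over $\Gamma$ gives the second.
\end{proof}

\subsection{The polytope filtration}
For a dominant weight $\lambda$, let $V_\lambda$ be the corresponding irreducible representation, $u_\lambda$ a highest weight vector, and $\C[G]_\lambda$ the space of matrix coefficients. For a $W$-stable convex set $\Pi\subset\Lambda_\R$, put
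\[\C[G]_\Pi=\bigoplus_{\lambda\in\Pi\text{ dominant}}\C[G]_\lambda,\qquad \C[\Z]_\Pi=\{\phi\in\C[\Z]\mid\text{the support of $\phi$ lies in }\Pi\}.\]
The weights of $V_\lambda$ lie in the convex hull of $W\lambda$, so $\C[G]_\Pi$ pulls back into $\C[\Z]_\Pi$. When $\Pi$ is bounded, let $\E_\Pi\subset\C[G]_\Pi$ be the span of the functions $g\mapsto\xi(gu_\lambda)$, where $\xi\in V_\lambda^*$ and $\lambda$ is maximal in the dominance order among the dominant weights in $\Pi$.

We use the following result, which was conjectured by Peterson. It is stated in \cite{gin} for $e$ and lowest weight vectors.

\begin{theorem}[Ginzburg {\cite[Section 1.3]{gin}}]\label{ginzburg}
Let $\g$ be semisimple, and let $\Gr^\chi$ be a connected component of the affine Grassmannian of the adjoint group dual to $\g$. There is an algebra isomorphism $U\g^f\cong H^*(\Gr^\chi,\C)$ which, for every spherical Schubert variety $\overline{\Gr}_\lambda\subset\Gr^\chi$, identifies the annihilator of $u_\lambda$ with the kernel of restriction to $\overline{\Gr}_\lambda$.
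\end{theorem}

\begin{proposition}\label{filtration}
Let $\Pi$ be bounded, convex, and $W$-stable. Then $\C[\Z]_\Pi$ is a locally free $\C[\Sl]$-module of rank $r=|\Pi\cap\Lambda|$, and it is generated by $\E_\Pi$. Its fiber at any $x\in\Sl$ maps injectively to $\C[G^x]$.
\end{proposition}
\begin{proof}
We first show that the image of $\E_\Pi$ in $\C[G^f]$ has dimension $r$. The group $G^f$ is the product of the center of $G$ and the unipotent group $\exp([\g,\g]^f)$. Decomposing by central characters, we may consider one coset of the root lattice at a time and replace $\g$ by $[\g,\g]$. The dimension to be computed is then the codimension in $U\g^f$ of the common annihilator of the relevant vectors $u_\lambda$. By Theorem \ref{ginzburg}, this is the rank of
\[H^*(\Gr^\chi)\longrightarrow\bigoplus_\lambda H^*(\overline{\Gr}_\lambda).\]
The Iwahori orbits pave $\Gr^\chi$ by affine spaces, and those in $\overline{\Gr}_\lambda$ are indexed by the weights of $V_\lambda$. The rank is therefore the number of weights which occur in one of these $V_\lambda$. This is the number of points of $\Pi$ in the given coset, as claimed.

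Call $x\in\Sl$ \emph{good} if some $\phi_1,\dots,\phi_r\in\E_\Pi$ are linearly independent on $G^x$. In this case choose $g_1,\dots,g_r\in G^x$ with $\det(\phi_i(g_j))\neq0$. Since $\pi$ is smooth, the $g_j$ extend to holomorphic sections $g_j(y)$ near $x$, and the determinant remains invertible. So the good points form an analytic open set. This set contains $f$. It is stable under the contracting $\C^*$-action, because $\E_\Pi$ is stable under conjugation by $T$. Hence every point is good.

By \eqref{cover}, the torsion-free module $\C[\Z]_\Pi$ has rank at most $r$. Fix $x$, and choose $\phi_i$ and $g_j$ as above. The $\phi_i$ are independent over $\C(\Sl)$, so any $\psi\in\C[\Z]_\Pi$ can be written as $\sum c_i\phi_i$ with $c_i\in\C(\Sl)$. Evaluating along the sections $g_j(y)$ and applying Cramer's rule, we see that the $c_i$ are regular at $x$. Thus the $\phi_i$ are a basis for the localization of $\C[\Z]_\Pi$ at $x$, and all the assertions follow.
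\end{proof}

\section{Equivariant compactifications of $G$}\label{s2}
An \emph{embedding} of $G$ is a normal $G\times G$-variety which contains $G$ as an open orbit, and a \emph{compactification} is a complete embedding. The results of this section are known. We refer to \cite{ab,knop,tim} for the general theory, and include short proofs of the local statements in the form in which we need them.

\subsection{Orbits and polytopes}
Given $v\in\Lambda^\vee_\Q$, assign to $\phi\in\C[G]$ the minimum of $v$ on the weights of those $V_\lambda$ for which $\phi$ has a nonzero component in $\C[G]_\lambda$. This identifies $\V$ with the set of $G\times G$-invariant $\Q$-valued valuations of $\C(G)$.

An embedding $X$ has finitely many orbits. For an orbit $O$, let $\V(O)\subset\V$ be the nonempty set of valuations with center $\overline O$, and let $X_O$ be the open union of the orbits whose closures contain $O$. By a \emph{polytope} we mean a $W$-stable rational polytope $\Pi\subset\Lambda_\R$ of dimension $l$. We write
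\[X_\Pi=\Proj\bigoplus_{n\geq0}\C[G]_{n\Pi}.\]
This is unchanged if $\Pi$ is dilated, or translated by a $W$-invariant rational weight. We use three facts.

\begin{itemize}
\item[(F1)] The $X_\Pi$ are exactly the projective compactifications of $G$. Every $X_O$ is a stable open subset of some $X_\Pi$.
\item[(F2)] The orbits $O_F$ of $X_\Pi$ correspond, compatibly with closures, to the $W$-conjugacy classes of faces $F$ of $\Pi$. The ideal of $\overline{O_F}$ is $\bigoplus_{n>0}\C[G]_{n\Pi_F}$, where $\Pi_F$ is the convex set $\Pi\setminus WF$. Let $\sigma_F\subset\Lambda^\vee_\R$ be the cone of vectors which attain their minimum on $\Pi$ at every point of $F$. Then $\V(O_F)$ is the image of the set of rational points $v$ in the relative interior of $\sigma_F$, and $\lim_{\tau\to0}v(\tau)\in O_F$ when such a $v$ is integral.
\item[(F3)] Finitely many embeddings, glued along their common stable open subsets, give a separated variety if and only if no element of $\V$ is centered on two different orbits. An embedding is complete if and only if every element of $\V$ has a center on it.
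\end{itemize}

\subsection{Local structure}\label{local}
Let $O=O_F$ be an orbit of $X_\Pi$, and let $\sigma=\sigma_F$. After conjugating $F$ and dilating $\Pi$, we may assume that $\Pi$ has integral vertices and that the barycenter $\lambda$ of $F$ is a dominant weight. The stabilizers of $\lambda$, $F$, and $\sigma$ in $W$ coincide. Let $L$ be the standard Levi subgroup with this Weyl group, and let $U\subset N$ and $U^-\subset N^-$ be the unipotent radicals of the associated parabolics. The dual cone $\sigma^\vee=\R_{\geq0}(\Pi-\lambda)$ is stable under the Weyl group of $L$, and we set
\[M=\Spec\C[L]_{\sigma^\vee}.\]
Let $\xi_\lambda\in V_\lambda^*$ be the vector of weight $-\lambda$ with $\xi_\lambda(u_\lambda)=1$. We view $s(g)=\xi_\lambda(gu_\lambda)$ as an element of degree one in the graded ring of $X_\Pi$, and write $X_s$ for the affine open set where it does not vanish. The next lemma is a case of the local structure theorem \cite{blv}.

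\begin{lemma}\label{blv}
The variety $M$ is an embedding of $L$, and multiplication extends to an isomorphism $U^-\times M\times U\cong X_s$. Moreover, $X_O=(G\times G)X_s$.
\end{lemma}
\begin{proof}
We have $X_s\cap G=U^-LU$. The map $g\mapsto gu_\lambda/s(g)$ is regular on $X_s$, and it takes values in the closed orbit $U^-u_\lambda\cong U^-$. Together with its transpose, it gives a $U^-\times U$-equivariant morphism $X_s\to U^-\times U$. Hence $X_s=U^-\times\overline L\times U$, where $\overline L$ is the closure of $L$ in $X_s$.

The ring $\C[\overline L]$ is the restriction of $\bigcup_ns^{-n}\C[G]_{n\Pi}$ to $L$, so it is contained in $\C[L]_{\sigma^\vee}$. Conversely, if $\mu\in\sigma^\vee\cap\Lambda$ is dominant for $L$, then for large $n$ the weight $n\lambda+\mu$ is dominant for $G$ and lies in $n\Pi$. Thus $\overline L=M$. Finally, by (F2), $X_s$ meets $O_{F'}$ if and only if $\lambda\in WF'$, that is, if and only if $O\subset\overline{O_{F'}}$.
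\end{proof}

\begin{lemma}\label{fans}
The closure $\Tbar$ of $T$ in an embedding $X$ is a normal toric variety, whose fan $\Sigma_X$ consists of the $W$-translates of the cones $\sigma$ attached to the orbits. The embedding $X_O$ is determined by $\V(O)$, so $X$ is determined by $\Sigma_X$. A compactification $X'$ dominates a compactification $X$ if and only if $\Sigma_{X'}$ refines $\Sigma_X$.
\end{lemma}
\begin{proof}
The restriction of $\C[G]_{n\Pi}$ to $T$ is the span of the characters in $n\Pi$. With (F1) and (F2), this gives the first claim.

The set $\V(O)$ determines the union of the relative interiors of the cones $w\sigma$. These cones have equal dimension and belong to one fan, so their relative interiors are the connected components of the union. The cone $\sigma$ determines $L$ and $M$. It also determines $U^\pm$, since the roots of $U^-$ are the roots in $\sigma^\vee$ which are not roots of $L$. By Lemma \ref{blv} it determines $X_O$.

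If $X'$ dominates $X$, then $\Sigma_{X'}$ refines $\Sigma_X$. Conversely, suppose that $\Sigma_{X'}$ refines $\Sigma_X$, and let $X''$ be the normalization of the closure of $G$ in $X'\times X$. The closure of $T$ in $X''$ is finite and birational over its closure in $X'$. So $\Sigma_{X''}=\Sigma_{X'}$, and $X''=X'$.
\end{proof}

The following lemma is a form of Timashev's smoothness criterion \cite{tim}.

\begin{lemma}\label{smoothcone}
Suppose that $\sigma$ is generated by part of a basis of $\Lambda^\vee$. Then
\[L=(L_1\times L_2)/K\quad\text{and}\quad M=(M_1\times L_2)/K,\]
where $L_1=\prod_i GL_{m_i}$, $M_1=\prod_i\Mat_{m_i}$, $L_2$ is connected reductive, and $K$ is a finite central subgroup which injects into both factors. All the $m_i$ equal $1$ if and only if no root of $G$ takes both signs on $\sigma$.
\end{lemma}
\begin{proof}
The Weyl group of $L$ permutes the primitive generators $v_1,\dots,v_k$ of $\sigma$. Choose a stable rational complement to their span. Each coroot of $L$ lies either in the span or in the complement. So $L$ is the almost direct product of two connected normal subgroups $L_1$ and $L_2$, where the cocharacter lattice of $L_1$ has basis $v_1,\dots,v_k$.

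Let $\alpha$ be a root of $L_1$. The reflection $s_\alpha$ permutes this basis, so it is a transposition $(a\,b)$. Then $\alpha^\vee$ and $\alpha$ are integer multiples of $v_a-v_b$ and $v_a^*-v_b^*$, and $\langle\alpha^\vee,\alpha\rangle=2$ forces both multiples to be $1$ or both to be $-1$. Hence $L_1$ has the root datum of a product of general linear groups. The cone $\sigma^\vee$ is defined by $\langle v_a,\mu\rangle\geq0$ for all $a$, so it selects the representations which are polynomial on $L_1$. This gives the formula for $M$.

A root of $L_1$ takes both signs on $\sigma$. Conversely, a root which takes both signs vanishes at a relative interior point of $\sigma$. Its reflection then stabilizes $\sigma$, so it is a root of $L$, and hence of $L_1$.
\end{proof}

\section{The relative compactifications $\Z_X$}\label{s3}
For any embedding $X$, let $\Z_X$ be the closure of $\Z$ in $X\times\Sl$. We abbreviate $\Z_{X_\Pi}$ to $\Z_\Pi$. Conjugation by $g_t$ extends \eqref{cover} to an isomorphism
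\begin{equation}\label{coverbar}
\Tbar\times\treg\cong\Z_X\times_\Sl\treg.
\end{equation}
This section is devoted to the following theorem.

\begin{theorem}\label{construction}
Let $X$ be a compactification of $G$.
\begin{enumerate}
\item $\Z_X$ is a Poisson compactification of $\Z$ with rational singularities. It is flat over $\Sl$, and its scheme-theoretic fiber over $x$ is the reduced closure $\overline{G^x}\subset X$, which is Cohen--Macaulay.
\item $\Z_X$ is smooth if and only if $X$ is smooth. In this case it is log-symplectic.
\item If $X$ is smooth, the following are equivalent: $\partial\Z_X$ has normal crossings; $X\setminus G$ has normal crossings; no root takes both signs on a cone of $\Sigma_X$. When they hold, both boundaries have simple normal crossings and $\omega$ is a nondegenerate logarithmic form.
\end{enumerate}
\end{theorem}

\subsection{Fibers and strata}
For an orbit $O\subset X$, write $\Z^O=\Z_X\cap(O\times\Sl)$.

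\begin{proposition}\label{strata}
For every polytope $\Pi$,
\begin{equation}\label{proj}
\Z_\Pi=\Proj\bigoplus_{n\geq0}\C[\Z]_{n\Pi}.
\end{equation}
For every embedding $X$, the variety $\Z_X$ is normal and flat over $\Sl$, with reduced fibers $\overline{G^x}$. Each $\Z^O$ is nonempty and irreducible, with closure $\Z_X\cap(\overline O\times\Sl)$. The valuation $\nu_v$ has a center on $\Z_X$ if and only if $v$ lies in some $\V(O)$, and this center is then the closure of $\Z^O$.
\end{proposition}
\begin{proof}
By (F1) we may assume that $X=X_\Pi$, where $\Pi$ has integral vertices. The closure of $\Z$ is the Proj of the image of $\bigoplus_n\C[G]_{n\Pi}\otimes\C[\Sl]$ in $\bigoplus_n\C[\Z]$. Proposition \ref{filtration} identifies this image, which gives \eqref{proj}. The graded ring in \eqref{proj} is normal, since it is cut out of the polynomial ring over $\C[\Z]$ by one valuation for each facet of $\Pi$. By Proposition \ref{filtration} again, it is flat over $\C[\Sl]$, and its fiber at $x$ is the image of $\bigoplus_n\C[G]_{n\Pi}$ in $\bigoplus_n\C[G^x]$. This image is the homogeneous coordinate ring of the reduced variety $\overline{G^x}$.

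Let $v$ be in the relative interior of $\sigma_F$. The minimum of $\nu_v$ on $\C[\Z]_{n\Pi}$ is $n\min_\Pi v$. So the center of $\nu_v$ is defined by the homogeneous prime ideal of elements on which $\nu_v$ exceeds this minimum. Since supports are $W$-stable, this ideal is
\[\bigoplus_{n>0}\C[\Z]_{n\Pi_F}.\]
By (F2) and Proposition \ref{filtration}, applied to the sets $n\Pi_F$, it is generated by the ideal of $\overline{O_F}$. Therefore $\Z_X\cap(\overline{O_F}\times\Sl)$ is irreducible and is the center of $\nu_v$. Proper faces of $F$ give strictly larger prime ideals, so $\Z^{O_F}$ is a nonempty open subset of this center.
\end{proof}

Suppose that $X$ is complete. By the proposition, the components of $\partial\Z_X$ are the closures of the strata indexed by the $W$-orbits of rays of $\Sigma_X$, and their valuations are toric. Lemma \ref{toricpoisson} shows that $\Z_X$ is a Poisson compactification and that
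\begin{equation}\label{anticanonical}
\Div(\Omega)=-\partial\Z_X.
\end{equation}

\subsection{Local charts}
We keep the notation of Section \ref{local}. Fix a representative $\dot w$ of the longest element of $W$ such that $\Ad_{\dot w}f=e$. Let $\Z_L$ be the universal centralizer of $L$, and let $\Z_M$ be its closure formed in the embedding $M$.

\begin{proposition}\label{charts}
The affine open set $\{(a,x)\in\Z_X\mid\dot wa\in X_s\}$ contains $\Z^O$. It is isomorphic to $\Z_M$, in such a way that its intersection with $\Z$ corresponds to $\Z_L$.
\end{proposition}
\begin{proof}
The matrix coefficients of $V_\lambda$ define an equivariant morphism $X_O\to\PP(\End V_\lambda)$. Let $v$ be a cocharacter in the relative interior of $\sigma$. Since $W\lambda\cap F=\{\lambda\}$, the only weight of $V_\lambda$ at which $v$ is minimal is $\lambda$. Hence $\lim_{\tau\to0}v(\tau)\in O$ maps to $[u_\lambda\otimes\xi_\lambda]$.

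If $(a,x)\in\Z^O$, it follows that $a$ maps to some $[u\otimes\xi]$, where $[u]$ and $[\xi]$ lie in the closed orbits of $\PP(V_\lambda)$ and $\PP(V_\lambda^*)$. By continuity this operator commutes with $x$, so $u$ and $\xi$ are eigenvectors of $x\in f+\fb$. The component $u_0$ of $u$ of lowest $h$-degree is then killed by $f$, and $[u_0]=\lim_{\tau\to0}\gamma(\tau)[u]$ lies in the closed orbit. A regular nilpotent element belongs to a unique parabolic subalgebra of each type, so $u_0$ is a lowest weight vector. In the same way, $\xi$ has a nonzero component along the lowest weight vector $\xi_\lambda$. Therefore $\xi_\lambda(\dot wu)\,\xi(u_\lambda)\neq0$, which says that $\dot wa\in X_s$.

For the second claim, consider
\[\Zt=\{(g,y,x)\in G\times(e+\fb^-)\times(f+\fb)\mid y=\Ad_gx\},\]
and let $\Zt_X$ be its closure in $X\times\g\times\g$. By \eqref{kostant}, the map $(a,x)\mapsto(\dot wa,\Ad_{\dot w}x,x)$ and the action of $N^-\times N$ give an isomorphism $N^-\times N\times\Z_X\cong\Zt_X$. Write $e=e_L+e'$ and $f=f_L+f'$ with $e_L,f_L\in\mathfrak l$, $e'\in\fu$, and $f'\in\fu^-$. Using $e_L$ and $f_L$ we define $\Zt_L$ and $\Zt_M$ in the same way, so that $N_L^-\times N_L\times\Z_M\cong\Zt_M$.

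By Lemma \ref{blv}, the part of $\Zt_X$ over $X_s$ is $U^-\times U\times\mathcal F$, where $\mathcal F$ is the closure in $M\times\g\times\g$ of the set of points $(\ell,y,x)\in\Zt$ with $\ell\in L$. Decompose
\[x=f'+x_L+x_+,\qquad y=y_-+y_L+e'\]
according to $\g=\fu^-\oplus\mathfrak l\oplus\fu$. The conditions defining this set become
\[(\ell,y_L,x_L)\in\Zt_L,\qquad y_-=\Ad_\ell f',\qquad x_+=\Ad_{\ell^{-1}}e'.\]
Every root $\beta$ of $\fu^-$ lies in $\sigma^\vee$, because $s_\beta\lambda-\lambda$ is a positive multiple of $\beta$. So the representation of $L$ on $\fu^-$ extends to a morphism $M\to\End\fu^-$. The same is true of its transpose $\ell\mapsto\Ad_{\ell^{-1}}|_\fu$. Therefore $\mathcal F$ is the graph of a morphism on $\Zt_M$, and the projection $\mathcal F\to\Zt_M$ is an $N_L^-\times N_L$-equivariant isomorphism. Taking quotients completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{construction}(2) and (3)]
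If $X$ is smooth, then $\Tbar$ is smooth, because it is a component of the fixed locus of $T$ acting by conjugation. If $\Z_X$ is smooth, then $\Tbar$ is smooth by \eqref{coverbar}.

Conversely, suppose that $\Tbar$ is smooth, so that Lemma \ref{smoothcone} applies to every orbit. By Lemma \ref{blv}, $X$ is smooth. By Proposition \ref{charts}, $\Z_X$ is covered by the open sets
\[\Z_M=\Big(\prod_i\Z_{\Mat_{m_i}}\times\Z_{L_2}\Big)\Big/K,\]
and $K$ acts freely on $\Z_{L_2}$. A matrix which commutes with a regular element $x\in\mathfrak{gl}_m$ is uniquely of the form $a=a_0+a_1x+\dots+a_{m-1}x^{m-1}$. So $\Z_{\Mat_m}\cong\A^{2m}$, and $\Z_X$ is smooth. Its degeneracy divisor is reduced by \eqref{anticanonical}. This proves (2).

If all the $m_i$ equal $1$ for every orbit, the boundaries of $M$ and $\Z_M$ are the free quotients by $K$ of unions of coordinate hyperplanes, each of which is $K$-stable. So the boundaries of $X$ and $\Z_X$ have simple normal crossings. The form $\omega$ is logarithmic in codimension one by Lemma \ref{toricpoisson}, hence everywhere, and it is nondegenerate by \eqref{anticanonical}.

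Suppose instead that some $m_i=m$ is at least $2$. The divisor $\det a=0$ in $\Z_{\Mat_m}$ is reduced, since it contains no fiber and is reduced in the semisimple fibers. Its equation has leading term $a_0^m$ at the point $(0,f)$. In $\Mat_m$, the tangent cone at $0$ of the divisor $\det a=0$ is irreducible of degree $m$. The tangent cones of a normal crossing divisor are reduced unions of hyperplanes, so neither $\Z_X$ nor $X$ has normal crossing boundary. The last statement of Lemma \ref{smoothcone} now gives (3).
\end{proof}

\begin{example}
Let $G=PGL_n$ and $X=\PP(\Mat_n)$. Then $\Z_X=\PP^{n-1}\times\Sl$, and its boundary is cut out by the resultant of $\sum a_iz^i$ and the characteristic polynomial of $x$. For $n\geq3$, this is a smooth log-symplectic compactification which is strictly dominated by $\Zbar$, and whose boundary does not have normal crossings.
\end{example}

\subsection{Poles of the volume form}
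The existence of one normal crossing model controls the poles of $\Omega$ on all models.

\begin{proposition}\label{poles}
Let $D$ be a prime divisor on a normal $\Sl$-variety which is birational to $\Z$ over $\Sl$. Then $\ord_D\Omega\geq-1$, and equality implies that $\ord_D$ is toric.
\end{proposition}
\begin{proof}
By equivariant resolution of singularities, $G$ has a smooth compactification $X$ with simple normal crossing boundary. By parts (2) and (3) of Theorem \ref{construction}, $(\Z_X,\partial\Z_X)$ is a simple normal crossing pair. The valuation $\ord_D$ has a center on $\Z_X$ by properness, and by \eqref{anticanonical} its log discrepancy with respect to this pair is $1+\ord_D\Omega$.

For a simple normal crossing pair, log discrepancies are nonnegative, and they vanish only for valuations which are monomial at the generic point of a boundary stratum \cite[Section 5]{jm}. By Proposition \ref{strata}, every stratum dominates $\Sl$. We may therefore pull back along the \'etale map \eqref{coverbar}. The monomial valuations along the boundary strata of $\Tbar\times\treg$ with rational weights are the $\nu_v$.
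\end{proof}

\begin{proof}[End of the proof of Theorem \ref{construction}(1)]
It remains to prove the statements about singularities. These are local, so we may take $X=X_\Pi$. After translating and dilating $\Pi$, the function $1\in\C[\Z]_\Pi$ is a section of an ample line bundle, whose zero divisor $H$ has support $\partial\Z_\Pi$. For small rational $\epsilon>0$ the divisor $\partial\Z_\Pi-\epsilon H$ is effective, and the log discrepancy of a divisor $D$ with respect to it is
\[1+\ord_D\Omega+\epsilon\ord_DH.\]
This is positive by Proposition \ref{poles}, since $\Omega$ has a pole along $D$ only if $D$ is centered in the boundary. So $(\Z_\Pi,\partial\Z_\Pi-\epsilon H)$ is a klt pair. It follows that $\Z_\Pi$ has rational singularities and is Cohen--Macaulay \cite[Theorems 5.10 and 5.22]{km}. As it is flat over the smooth variety $\Sl$, its fibers are Cohen--Macaulay too.
\end{proof}

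\subsection{Orbit closures in flag varieties}
The variety $\Zbar$ is realized in \cite[Section 4]{bal} as a family of Hessenberg varieties in $G/B$, extending the treatment of the nilpotent fiber in \cite{pet}. The fibers of this family were shown to be reduced in \cite{afz}. Proposition \ref{filtration} gives a version for partial flag varieties.

\begin{corollary}
Let $G$ be adjoint, and let $\lambda\in\Lambda$ be dominant and nonzero on each simple factor. Let $P$ be the stabilizer of $[u_\lambda]$ and $\Pi$ the convex hull of $W\lambda$. Then $(g,x)\mapsto(gP,x)$ extends to a closed embedding $\Z_\Pi\hookrightarrow G/P\times\Sl$. In particular, the closures of the orbits $G^xP/P$ form a flat family of reduced Cohen--Macaulay varieties over $\Sl$.
\end{corollary}
\begin{proof}
The only maximal dominant weight in $n\Pi$ is $n\lambda$, so $\bigoplus_n\E_{n\Pi}$ is the homogeneous coordinate ring of $G/P\subset\PP(V_\lambda)$. By Proposition \ref{filtration}, its tensor product with $\C[\Sl]$ surjects onto the graded ring in \eqref{proj}.
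\end{proof}

\section{The classification}\label{s4}
We now recover a compactification of $G$ from an arbitrary Poisson compactification of $\Z$. Recall the finite group $\Gamma$ and the function $\delta$ from Section \ref{s1}. For an $\Sl$-variety $Y$, write $Y_\delta$ for the open set where $\delta\neq0$. All isomorphisms below extend the identity of $\Z$.

\begin{theorem}\label{classification}
Let $Y$ be a Poisson compactification of $\Z$.
\begin{enumerate}
\item There is a unique compactification $X$ of $G$ such that $Y_\delta\cong(\Z_X)_\delta$. The varieties $Y$ and $\Z_X$ are isomorphic in codimension one.
\item $Y\cong\Z_X$ if and only if the action of $\Gamma$ extends to $Y$ and $Y$ is covered by $\Gamma$-stable affine open sets.
\end{enumerate}
Moreover, $\Z_X$ is projective over $\Sl$ if and only if $X$ is projective, and $\Z_{X'}$ dominates $\Z_X$ if and only if $X'$ dominates $X$.
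\end{theorem}

If $\Gamma$ is trivial, the condition in (2) is vacuous. If $Y$ is projective over $\Sl$, it says only that the action of $\Gamma$ extends.

By Proposition \ref{poles}, the components $D_1,\dots,D_r$ of $\partial Y$ satisfy $\ord_{D_i}=\nu_{v_i}$ for some $v_i\in\Lambda^\vee_\Q$. Given integers $a_i$, let
\[\Pi=\{\mu\in\Lambda_\R\mid\langle wv_i,\mu\rangle\geq-a_i\text{ for all $i$ and all }w\in W\}.\]
Since $Y$ is normal, for every $n>0$ we have
\begin{equation}\label{sections}
H^0\Big(Y,\mathcal O_Y\big(n\textstyle\sum a_iD_i\big)\Big)=\C[\Z]_{n\Pi}.
\end{equation}
Call a nonempty affine open set $\U\subset Y$ \emph{balanced} if $Y\setminus\U$ is the support of an effective Weil divisor whose restriction to $\Z$ is principal.

\begin{lemma}\label{balanced}
Every balanced open set is isomorphic, compatibly with the identification of function fields, to an open subset of some $\Z_\Pi$.
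\end{lemma}
\begin{proof}
Let $H=\Div(\phi)+\sum a_iD_i$ be effective with support $Y\setminus\U$, and define $\Pi$ from the $a_i$ as above. By \eqref{sections}, $\phi\in\C[\Z]_\Pi$ and
\begin{equation}\label{localization}
\C[\U]=\bigcup_nH^0(Y,\mathcal O_Y(nH))=\bigcup_n\phi^{-n}\,\C[\Z]_{n\Pi}.
\end{equation}
We check that $\Pi$ is a polytope. It is a $W$-stable rational polyhedron, and it contains a lattice point because $\phi\neq0$. If it were unbounded it would contain infinitely many, and $\C[\Z]_\Pi$ would have infinite rank by Proposition \ref{filtration}. This contradicts \eqref{sections}, as $Y$ is proper over $\Sl$. If $\Pi$ had dimension less than $l$, then \eqref{localization} would show that $\C(\U)\subset\C(T\times\ft)$ is fixed by a one-dimensional subtorus of $T$. This is impossible, since the extension is finite.

By \eqref{proj} and \eqref{localization}, $\U$ is the open subset of $\Z_\Pi$ on which the section $\phi$ does not vanish.
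\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
Let $Y^\circ$ be the union of all balanced open sets. It contains $\Z$, and by Lemma \ref{divisors} it contains every $\Gamma$-stable affine open set. It also contains $Y_\delta$. Indeed, let $\U\subset Y_\delta$ be affine and let $H$ be its reduced complement in $Y$. By Lemma \ref{divisors}, there are an integer $m>0$ and a divisor $H'$ supported on $\{\delta=0\}$ such that $mH-H'$ is principal on $\Z$. For large $k$, the divisor $mH-H'+k\Div(\delta)$ is effective with support $Y\setminus\U$.

Cover $Y^\circ$ by finitely many balanced open sets $\U_j$, and use Lemma \ref{balanced} to embed each one in some $\Z_{\Pi_j}$. Let $X_j\subset X_{\Pi_j}$ be the union of the orbits $O$ such that $\Z^O$ meets $\U_j$. If $O\subset\overline{O'}$, then $\Z^O$ lies in the closure of $\Z^{O'}$ by Proposition \ref{strata}. Hence $X_j$ is open, and $\U_j\subset\Z_{X_j}$.

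For each orbit $O$ of $X_j$, the generic point $\eta_O$ of $\Z^O$ belongs to $\U_j$, so it is a point of $Y$. By Proposition \ref{strata},
\[\V(O)=\{v\in\V\mid\nu_v\text{ is centered at }\eta_O\}.\]
A valuation has at most one center on the separated variety $Y$. So, as $O$ runs over the orbits of all the $X_j$, any two of the sets $\V(O)$ are equal or disjoint. When two of them are equal, the corresponding embeddings $X_O$ coincide by Lemma \ref{fans}. By (F3), the $X_j$ therefore glue to an embedding $X$.

The inclusions $\U_j\subset\Z_{X_j}$ define a birational morphism $Y^\circ\to\Z_X$ which is a local isomorphism. Since $Y^\circ$ is separated, it is an open embedding. Every $\nu_v$ is trivial on $\C(\Sl)$, so by properness it has a center on $Y_\delta$, and hence on $\Z_X$. Proposition \ref{strata} and (F3) show that $X$ is complete.

The open embedding $Y_\delta\to(\Z_X)_\delta$ is proper, so it is an isomorphism. The boundary components of $Y$ and of $\Z_X$ all dominate $\Sl$, so the common open set $\Z\cup Y_\delta$ has complement of codimension at least two in both. By \eqref{coverbar}, $Y_\delta$ determines $\Sigma_X$, which determines $X$. This proves (1).

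If $Y$ is covered by $\Gamma$-stable affine open sets, then $Y^\circ=Y$, and the proper open embedding $Y\to\Z_X$ is an isomorphism. Conversely, the center of $G$ acts on $\Z_X$ by left multiplication, and it preserves the affine charts of Proposition \ref{charts}. This proves (2).

If $X$ is projective, then $\Z_X$ is projective over $\Sl$. Conversely, suppose that $\Z_X$ has an ample divisor. After summing over $\Gamma$ and applying Lemma \ref{divisors}, we may assume that it is of the form $\sum a_iD_i$. By \eqref{sections}, $\Z_X=\Proj\bigoplus_n\C[\Z]_{n\Pi}$, and $\Pi$ is a polytope as in Lemma \ref{balanced}. So $\Z_X=\Z_\Pi$, and $X=X_\Pi$ by uniqueness.

Finally, a morphism $X'\to X$ induces a morphism $\Z_{X'}\to\Z_X$. If $\Z_{X'}$ dominates $\Z_X$, then $\Sigma_{X'}$ refines $\Sigma_X$ by \eqref{coverbar}, and $X'$ dominates $X$ by Lemma \ref{fans}.
\end{proof}

\begin{corollary}\label{bijection}
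If $G=SL_2$, or if $G$ has no direct factor $Sp_{2n}$, then $X\mapsto\Z_X$ is a bijection from compactifications of $G$ to Poisson compactifications of $\Z$. Those which are projective over $\Sl$ are classified by the normal fans of polytopes.
\end{corollary}
\begin{proof}
If there is no symplectic factor, then $\delta=1$ and Theorem \ref{classification}(1) applies directly. If $G=SL_2$, then $Y$ and $\Z_X$ are normal surfaces, proper over $\Sl$, which are isomorphic in codimension one. Hence they are isomorphic. The last claim follows from (F1) and Lemma \ref{fans}.
\end{proof}

In particular, B\u{a}libanu's compactification has a characterization which does not mention the wonderful compactification.

\begin{corollary}
Let $G$ be semisimple of adjoint type. A smooth Poisson compactification of $\Z$ has normal crossing boundary if and only if it dominates $\Zbar$. Thus $\Zbar$ is the unique minimal log-symplectic relative compactification with open leaf $\Z$ and normal crossing boundary.
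\end{corollary}
\begin{proof}
By Corollary \ref{bijection} and Theorem \ref{construction}(2), the compactification is $\Z_X$ with $X$ smooth. By Theorem \ref{construction}(3), its boundary has normal crossings if and only if $\Sigma_X$ refines the fan of Weyl chambers. The latter is the fan of the wonderful compactification, so we conclude by Lemma \ref{fans} and Theorem \ref{classification}.
\end{proof}

\section{Groups with a symplectic factor}\label{s5}
It remains to show that the hypothesis of Corollary \ref{bijection} cannot be weakened.

\begin{proposition}\label{sharp}
Suppose that $G\neq SL_2$ has a direct factor $Sp_{2n}$ with $n\geq1$. Then $\Z$ has a Poisson compactification, projective over $\Sl$, which is not of the form $\Z_X$.
\end{proposition}
\begin{proof}
Let $\alpha$ be the long simple root of the symplectic factor. Since $\alpha/2\in\Lambda$, the Levi subgroup with roots $\pm\alpha$ is a direct product $L=SL_2\times T'$, and the torus $T'$ has dimension $l-1\geq1$. Choose a primitive cocharacter $v_0$ of $T'$ which is negative on all simple roots other than $\alpha$. For large $k$, the cocharacter $v_-=kv_0-\alpha^\vee$ is regular and antidominant. Let $\sigma$ be the two-dimensional cone spanned by $v_-$ and $s_\alpha v_-=kv_0+\alpha^\vee$. Its stabilizer in $W$ is $\{1,s_\alpha\}$.

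We first find a polytope which has $\sigma$ in its normal fan. Let $\lambda_0$ correspond to $-v_0$ under a positive definite $W$-invariant rational form. It is dominant with stabilizer $\{1,s_\alpha\}$, and $\langle v_-,\lambda_0\rangle<0$. The inequalities
\[\langle wv_-,\mu\rangle\geq\langle v_-,\lambda_0\rangle,\qquad w\in W,\]
hold strictly at $\mu=0$. At $\mu=\lambda_0$ they hold with equality exactly for $w\in\{1,s_\alpha\}$. Imposing them on a large polytope gives the required $\Pi$.

Next we compute the chart attached to $\sigma$. Write $T'=v_0(\C^*)\times T''$. The cone $\sigma^\vee$ is given by $k\langle v_0,\mu\rangle\geq|\langle\alpha^\vee,\mu\rangle|$. Therefore
\[M=\big(\{(A,d)\in\Mat_2\times\C\mid\det A=d^2\}/\mu_k\big)\times T'',\]
where the group $\mu_k$ of $k$-th roots of unity acts by scaling. Write $A=a+bx$, where $x$ is in the Kostant slice of $\mathfrak{sl}_2$ and $x^2=c$. Then
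\[\Z_M=\big(\{(a,b,c,d)\mid a^2-cb^2=d^2\}/\mu_k\big)\times T''\times\ft'.\]
In the threefold $a^2-cb^2=d^2$, the $\mu_k$-stable divisors $\{a=d,\ c=0\}$ and $\{a=-d,\ b=0\}$ meet only at the origin. Their images in $\Z_M$ thus meet in codimension three, and $\Z_M$ is not $\Q$-factorial.

We saw in the proof of Theorem \ref{construction}(1) that $\Z_\Pi$ underlies a klt pair. By \cite[Corollary 1.4.3]{bchm}, there is a small projective birational morphism $Y\to\Z_\Pi$ with $Y$ normal and $\Q$-factorial. It is an isomorphism over the smooth variety $\Z$, and $Y$ has the same boundary valuations as $\Z_\Pi$. By Lemma \ref{toricpoisson}, $Y$ is a Poisson compactification.

Suppose that $Y=\Z_X$. Then $\Sigma_X$ refines the normal fan of $\Pi$ and has the same rays. A two-dimensional cone cannot be subdivided without adding rays, so $\sigma\in\Sigma_X$. By Proposition \ref{charts}, $\Z_M$ is an open subset of $Y$. This contradicts $\Q$-factoriality.
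\end{proof}

The additional compactifications can even be log-symplectic in the strict sense of \cite{bal}.

\begin{example}
Let $G=SL_2\times\C^*$. The universal centralizer of $SL_2$ has the smooth Poisson compactification
\[Q=\{([a:b:d],c)\in\PP^2\times\A^1\mid a^2-cb^2=d^2\},\]
with boundary $d=0$. The fiber over $c=0$ consists of two $(-1)$-curves, which are exchanged by $-1\in SL_2$ and each of which meets the boundary once and transversally. Contracting one of them gives a smooth surface $Q'$ with a smooth boundary curve $C$ and a marked point $p\in C$. The universal centralizer of $\C^*$ is compactified by $R=\PP^1\times\A^1$. Let $R_0=\{0\}\times\A^1$.

Form $Y$ from $Q'\times R$ by blowing up first $C\times R_0$, and then the strict transform of $\{p\}\times R$. Away from the boundary of $R$, this recovers $Q\times R$. The second center lies in the strict transform of $C\times R$ and is transverse to the other boundary components. So $Y$ is a smooth relative compactification of $\Z$ with simple normal crossing boundary. Over $c\neq0$ it is the blow-up of a boundary stratum of $Q\times R$, so its boundary valuations are toric. By Lemma \ref{toricpoisson} it is log-symplectic.

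The strict transform of $Q'\times R_0$ is disjoint from the second center, so it is isomorphic to $Q'\times R_0$. The element $-1$ acts on this divisor by a birational involution which contracts the locus $c=0$. Hence the action of $\Gamma$ does not extend to $Y$, and $Y$ is not of the form $\Z_X$.
\end{example}

\end{document}
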